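\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tmin}{\tau_{\mathrm{min}}}
\newcommand{\tmax}{\tau_{\mathrm{max}}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Special biconformal changes and exact forms\\ on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A special biconformal change passes from one K\"ahler metric to another by
rescaling the complex line of a given holomorphic gradient and, separately, its
orthogonal complement, so that the vector field remains a gradient. Derdzinski
showed that nontrivial changes of this kind exist on compact K\"ahler surfaces
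carrying Killing potentials with geodesic gradients, with a freedom of one
function of one variable. His proof depends on a classification of such
surfaces. We prove the theorem without any classification, by adding one
explicit exact form to a multiple of the K\"ahler form. His existence results
for K\"ahler-Einstein metrics, K\"ahler-Ricci solitons and special
K\"ahler-Ricci potentials are obtained from Cartan's formula.
\end{abstract}

\section{Introduction}

Let $g$ be a K\"ahler metric on a complex manifold $M$ with complex structure
$J$. A function $\tau:M\to\R$ is a \emph{Killing potential} if $J\nabla\tau$ is
a Killing field. When $\tau$ is also nonconstant, $(g,\tau)$ is called a
\emph{metric-potential pair}. In the terminology of Derdzinski \cite{D1}, a
\emph{special biconformal change} leads from $(g,\tau)$ to a second such pair
$(\hat g,\hat\tau)$, subject to
\begin{equation}\label{bcm}
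\hat g=fg-\theta\,(d\tau\otimes d\tau+\xi\otimes\xi),\qquad
\hat\nabla\hat\tau=\nabla\tau .
\end{equation}
Here $\xi=g(J\nabla\tau,\cdot)$, the gradient $\hat\nabla$ refers to $\hat g$,
and $f,\theta$ have to be smooth on all of $M$. The \emph{trivial} changes are
those with $f$ constant and $\theta=0$.

Nontrivial examples were found by LeBrun \cite{L} for conformally-Einstein
K\"ahler surfaces, and by Ganchev and Mihova \cite{GM} for metrics of
quasi-constant holomorphic sectional curvature. The paper \cite{D1} has two main
results, both about compact complex surfaces. The first provides a nontrivial
change of $(g,\tau)$, for suitable $\tau$, if
\begin{enumerate}
\item[(i)] $g$ is K\"ahler-Einstein with positive scalar curvature and $M$ has a
nonzero holomorphic vector field, or
\item[(ii)] $g$ is a non-Einstein K\"ahler-Ricci soliton, or
\item[(iii)] $g$ has a special K\"ahler-Ricci potential.
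\end{enumerate}
The second, and harder, result \cite[Section 11]{D1} provides a family of
nontrivial changes whenever the integral curves of $\nabla\tau$ are
reparametrized geodesics. It is proved there by computing on an explicit
$\mathbb{CP}^1$ bundle, to which the problem is reduced by the classification
theorem of a separate paper \cite[Theorem 5.3]{D2}.

Our main purpose is to prove the second result directly. It appears below as
Theorem~\ref{geodg}. The new K\"ahler form is
\[
C\omega+d(P\xi/Q),\qquad Q=g(\nabla\tau,\nabla\tau),
\]
where $\omega$ is the old one, $C$ is a large constant, and $P$ is a function of
$\tau$. Closedness is thus automatic. The orthogonality hypothesis of the theorem
says that $P$ can be chosen with double zeros at the extreme values of $\tau$.
Since $Q$ has simple zeros there, $P$ is divisible by $Q^2$, and this makes
$\theta$ smooth.

Using K\"ahler potentials that depend only on $\tau$ is an idea of Calabi
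\cite{C}; for geodesic gradients in all dimensions, see Derdzinski and Piccione
\cite{DP}. The closest precedent is \cite[Section 14]{D1}, where adding a suitable
$i\partial\overline\partial$-exact form is shown to yield \eqref{bcm} away from
the critical points of $\tau$, with a possibly singular $\theta$. What we add is
the divisibility observation, which removes the singularity and makes the
classification unnecessary.

Sections~\ref{dc} and~\ref{cm}, which are independent of Section~\ref{gg}, cover
(i)--(iii). There we keep the criterion and the examples of \cite{D1}, and
shorten their verification. No result of \cite{D1}, \cite{D2} or \cite{DP} is used
in our proofs.

\section{Preliminaries}

Manifolds are connected, and functions and tensor fields are smooth. Throughout,
$(g,\tau)$ is a metric-potential pair on a compact complex surface $M$, and
$\omega=g(J\cdot,\cdot)$. We set
\[
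v=\nabla\tau,\quad u=Jv,\quad \xi=g(u,\cdot),\quad Q=g(v,v),\quad
Y=\dv v,\quad b=d\tau\otimes d\tau+\xi\otimes\xi .
\]
A smooth function on $I=[\tmin,\tmax]$ is identified with its composite with
$\tau$ and called a \emph{smooth function of} $\tau$. Primes on such functions
stand for $d/d\tau$.

As $\nabla u=J\nabla v$, the Killing condition on $u$ means that the self-adjoint
endomorphism $\nabla v$ commutes with $J$, that is, $v$ is real-holomorphic. The
set $M'$ on which $Q>0$ is therefore connected and dense, being the complement of
a proper analytic subset. Also, $\nabla d\tau\ne0$ at each critical point of
$\tau$, because a Killing field is determined by its value and covariant
derivative at one point. The definitions give
\begin{equation}\label{ids}
\mathrm{a)}\ \ dQ=2\nabla d\tau(v,\cdot),\qquad
\mathrm{b)}\ \ d\xi=2\nabla d\tau(J\cdot,\cdot),\qquad
\mathrm{c)}\ \ d\tau\wedge\xi=b(J\cdot,\cdot).
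\end{equation}

\section{Special biconformal changes}

Since $b(v,\cdot)=Q\,d\tau$, the first equality in \eqref{bcm} turns the second
into
\begin{equation}\label{dth}
d\hat\tau=(f-Q\theta)\,d\tau .
\end{equation}
The factor $f-Q\theta$ is the function denoted by $H$ in \cite{D1}.

\begin{lemma}\label{add}
Let $h=\phi g-\theta b$, with smooth $\phi,\theta:M\to\R$. If the $2$-form
$h(J\cdot,\cdot)$ is closed and $\phi-Q\theta$ is a smooth function of $\tau$,
then, for all large constants $C$, there is a special biconformal change
\eqref{bcm} with $\hat g=Cg+h$ and $f=C+\phi$.
\end{lemma}

\begin{proof}
The Hermitian tensor $\hat g$ is positive definite for large $C$, by compactness,
and so it is a K\"ahler metric. Any antiderivative $\hat\tau$ of $C+\phi-Q\theta$
with respect to $\tau$ satisfies \eqref{dth}. Its $\hat g$-gradient is thus the
nonzero real-holomorphic field $v$, which makes $\hat\tau$ a nonconstant Killing
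potential for $\hat g$.
\end{proof}

\section{Geodesic gradients}\label{gg}

The potential $\tau$ has a \emph{geodesic gradient} if the integral curves of $v$
are reparametrized geodesics. By (\ref{ids}.a), $dQ$ is then a multiple of
$d\tau$ at each point of $M'$. Hence $Q$ is constant on any connected subset of
$M'$ on which $\tau$ is constant.

We need one global fact about such potentials. It is known (cf.\ \cite{D2}, and
\cite{Wa} for the Riemannian background), and has the following elementary proof.

\begin{lemma}\label{prof}
If $\tau$ has a geodesic gradient, then $Q$ is a smooth function of $\tau$,
positive in the interior of $I$, with simple zeros at both endpoints.
\end{lemma}

\begin{proof}
Fix a connected component $L$ of a level set of $\tau:M'\to\R$. As $Q$ is a
positive constant on $L$, the hypersurface $L$ is closed in $M$, and so compact.
The flow of $v/Q$ in $M'$ increases $\tau$ at unit rate. For as long as it is
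defined on all of $L$, it moves $L$ through connected hypersurfaces
$L_s\subset\tau^{-1}(s)$, where $s$ ranges over a maximal open interval
$(\alpha,\beta)\subset I$. On $L_s$ the function $Q$ has a single value $q(s)>0$,
which depends smoothly on $s$.

For each $\varepsilon>0$, the flow exists for a uniform time on the compact set
$\{Q\ge\varepsilon\}$. Maximality therefore gives $q(s)\to0$ as $s$ tends to
$\alpha$ or $\beta$. Consequently, the union of all $L_s$ meets each set
$\{Q\ge\varepsilon\}$ in a compact set, and so is closed in $M'$. It is also
open, $v$ being transverse to $L$, and hence equals $M'$. Density of $M'$ now
shows that $[\alpha,\beta]=I$ and $Q=q(\tau)$ on $M$, with
$q(\alpha)=q(\beta)=0$.

At a minimum point of $\tau$ the Hessian is nonzero and positive semidefinite.
Some curve $x(t)$ through that point thus has $\tau(x(t))=\alpha+t^2k(t)$, with
$k$ smooth and $k(0)>0$. Taking $t\sqrt{k(t)}$ as the parameter, we may assume
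that $k=1$. Then, with $w=\dot x(0)$,
\[
q(\alpha+t^2)=|v_{x(t)}|^2=|\nabla_{\!w}v|^2\,t^2+O(t^3)
\]
is a smooth even function of $t$. Any such function $e(t)$ is a smooth function
of $t^2\ge0$, as noted by Whitney \cite{Wh}: its derivative with respect to $t^2$
is $\dot e(t)/(2t)$, which is again smooth and even, and one iterates. Thus $q$
is smooth at $\alpha$, and $q'(\alpha)=|\nabla_{\!w}v|^2>0$, since
$g(\nabla_{\!w}v,w)=2$. Replacing $\tau$ by $-\tau$ settles the other endpoint.
\end{proof}

Below, as in \cite{D1}, linear functions are polynomials of degree at most one.

\begin{theorem}\label{geodg}
Let $\tau$ be a nonconstant Killing potential with a geodesic gradient on a
compact K\"ahler surface $(M,g)$. Let $H:I\to\R$ be any nonconstant smooth
function such that $H'$ is orthogonal in $L^2(I)$ to linear functions. Then
$(g,\tau)$ admits a nontrivial special biconformal change \eqref{bcm} in which
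$f-Q\theta$ equals $H(\tau)$ plus a constant.
\end{theorem}

\begin{proof}
Define $P:I\to\R$ by
\[
P(\tau)=\int_{\tmin}^{\tau}(\tau-s)H'(s)\,ds,\qquad\text{so that}\qquad
P'(\tau)=\int_{\tmin}^{\tau}H'(s)\,ds=H(\tau)-H(\tmin).
\]
Both $P$ and $P'$ vanish at $\tmin$ and, by the orthogonality hypothesis, at
$\tmax$. Lemma~\ref{prof} and Taylor's formula give $P=EQ^2$ for a smooth function
$E$ of $\tau$. Put
\[
F=EQ,\qquad h=2F\,\nabla d\tau+F'b .
\]
By (\ref{ids}.b--c), the form $h(J\cdot,\cdot)$ equals $d(F\xi)$, and so is
closed.

At a point of $M'$, (\ref{ids}.a) shows that $2\nabla v$ acts on the complex line
$\mathcal V$ spanned by $v$ as multiplication by $Q'$. Being complex-linear and
self-adjoint, it also acts on the complex line $\mathcal V^\perp$ as a real
scalar. That scalar is $Y-Q'$, since the real trace of $2\nabla v$ is $2Y$. As
$b=Qg$ on $\mathcal V$ and $b(\mathcal V^\perp,\cdot)=0$, we get
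\begin{equation}\label{hes}
2Q\,\nabla d\tau=(Y-Q')\,Qg-(Y-2Q')\,b .
\end{equation}
This holds outside $M'$ as well, both sides being zero there. Multiplying
\eqref{hes} by $E$, we see that $h=\phi g-\theta b$ for the functions
\begin{equation}\label{fth}
\phi=F\,(Y-Q'),\qquad \theta=E\,(Y-2Q')-F',
\end{equation}
which are smooth on $M$. Finally, $\phi-Q\theta=FQ'+F'Q=(FQ)'=P'$.
Lemma~\ref{add} now yields a special biconformal change with
$f-Q\theta=C+H(\tau)-H(\tmin)$. It is nontrivial because $H$ is nonconstant.
\end{proof}

\begin{remark}
The statement in \cite[Section 11]{D1} also assumes that $\tau$ is not a special
K\"ahler-Ricci potential, which the above proof does not require. The proof shows
in addition that the K\"ahler class of $\hat g$ is $C$ times that of $g$.
\end{remark}

\section{A divergence condition}\label{dc}

We now drop the assumption of a geodesic gradient. The next theorem is the
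existence criterion of \cite[Section 6]{D1}, where $\dv(\theta v)$ appears as the
Laplacian of an antiderivative of $\theta$.

\begin{theorem}\label{dvg}
Let $(g,\tau)$ be a metric-potential pair on a compact complex surface. If
$\theta$ and $\dv(\theta v)=\theta'Q+\theta Y$ are smooth functions of $\tau$, and
$\theta$ is not identically zero, then $(g,\tau)$ admits a nontrivial special
biconformal change \eqref{bcm} with this $\theta$.
\end{theorem}

\begin{proof}
Choose $H:I\to\R$ with $H'=-\dv(\theta v)$, and let $h=(H+Q\theta)g-\theta b$.
Since $\imath_v\omega=\xi$ and $\imath_u\omega=-d\tau$, the volume form
$\mu=\omega\wedge\omega/2$ has $\imath_u\mu=-d\tau\wedge\omega$ and
$\imath_u\imath_v\mu=Q\omega-d\tau\wedge\xi$. Thus, by (\ref{ids}.c),
\[
h(J\cdot,\cdot)=H\omega+\imath_u\imath_{\theta v}\mu .
\]
The flow of $u$ preserves $g$ and $\tau$, and hence $\imath_{\theta v}\mu$.
Cartan's formula therefore gives
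\[
d\,\imath_u\imath_{\theta v}\mu=-\imath_u\,d\,\imath_{\theta v}\mu
=-\dv(\theta v)\,\imath_u\mu=-H'\,d\tau\wedge\omega=-d(H\omega).
\]
So $h(J\cdot,\cdot)$ is closed and Lemma~\ref{add} applies. The change is
nontrivial as $\theta\not\equiv0$.
\end{proof}

\section{Canonical metrics}\label{cm}

It remains to check the hypothesis of Theorem~\ref{dvg} in cases (i)--(iii) of the
Introduction. The choices of $\theta$ come from \cite[Sections 7, 8 and 10]{D1}.
We use Bochner's identity for Killing potentials (see \cite{C}):
\begin{equation}\label{ric}
dY=-2\,\Ric(v,\cdot).
\end{equation}

(i) Let $\Ric=\lambda g$ with a constant $\lambda>0$. Matsushima's theorem
\cite{M} states that each real-holomorphic vector field on $M$ then equals
$\nabla\tau_1+J\nabla\tau_2$ for some Killing potentials $\tau_1,\tau_2$. A
nonconstant Killing potential $\tau$ thus exists if $M$ has a nonzero holomorphic
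vector field. For \emph{every} such $\tau$, \eqref{ric} gives $Y=a-2\lambda\tau$
with $a\in\R$, and we may take $\theta=1$.

(ii) By Perelman \cite[Remark 3.2]{P}, a compact Ricci soliton satisfies
$\nabla d\tau+\Ric=\lambda g$ for some function $\tau$ and constant $\lambda$. If
$g$ is K\"ahler and not Einstein, any such $\tau$ is a nonconstant Killing
potential, its Hessian being Hermitian and not identically zero. Evaluating the
soliton equation on $2v$, we obtain $dQ-dY=2\lambda\,d\tau$ from (\ref{ids}.a) and
\eqref{ric}. Hence $\theta=e^{-\tau}$ has
$\dv(\theta v)=(Y-Q)e^{-\tau}=(a-2\lambda\tau)e^{-\tau}$, with $a\in\R$.

(iii) On a compact K\"ahler surface, $\tau$ is called a \emph{special
K\"ahler-Ricci potential} when $Q$ and $Y$ are smooth functions of $\tau$. (This is
the form given in \cite[Section 10]{D1} to a notion due to Derdzinski and Maschler
\cite{DM}.) The same is then true of $\theta'Q+\theta Y$ for every smooth function
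$\theta$ of $\tau$, so any such $\theta\not\equiv0$ will do.

Thus \emph{in each of the cases} (i)--(iii) \emph{the pair $(g,\tau)$ admits a
nontrivial special biconformal change.}

\begin{thebibliography}{99}

\bibitem{C} Calabi, E.: Extremal K\"ahler metrics. In: Yau, S.-T. (ed.) Seminar on
Differential Geometry, pp.~259--290. Ann.\ of Math.\ Stud.\ \textbf{102},
Princeton Univ.\ Press, Princeton (1982)

\bibitem{D1} Derdzinski, A.: Special biconformal changes of K\"ahler surface
metrics. Monatsh.\ Math.\ \textbf{167}, 431--448 (2012). Cited according to
arXiv:1103.6257

\bibitem{D2} Derdzinski, A.: Killing potentials with geodesic gradients on
K\"ahler surfaces. Indiana Univ.\ Math.\ J.\ \textbf{61}, 1643--1666 (2012). Cited
according to arXiv:1104.4132

\bibitem{DM} Derdzinski, A., Maschler, G.: Local classification of
conformally-Einstein K\"ahler metrics in higher dimensions. Proc.\ London Math.\
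Soc.\ (3) \textbf{87}, 779--819 (2003)

\bibitem{DP} Derdzinski, A., Piccione, P.: K\"ahler manifolds with geodesic
holomorphic gradients. Rev.\ Mat.\ Iberoam.\ \textbf{36}, 1489--1526 (2020). Cited
according to arXiv:1703.03062

\bibitem{GM} Ganchev, G., Mihova, V.: K\"ahler manifolds of quasi-constant
holomorphic sectional curvatures. Cent.\ Eur.\ J.\ Math.\ \textbf{6}, 43--75
(2008)

\bibitem{L} LeBrun, C.: Einstein metrics on complex surfaces. In: Geometry and
Physics (Aarhus, 1995), pp.~167--176. Lecture Notes in Pure and Appl.\ Math.\
\textbf{184}, Dekker, New York (1997)

\bibitem{M} Matsushima, Y.: Sur la structure du groupe d'hom\'eomorphismes
analytiques d'une certaine vari\'et\'e kaehl\'erienne. Nagoya Math.\ J.\
\textbf{11}, 145--150 (1957)

\bibitem{P} Perelman, G.: The entropy formula for the Ricci flow and its geometric
applications. arXiv:math/0211159

\bibitem{Wa} Wang, Q.-M.: Isoparametric functions on Riemannian manifolds. I.
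Math.\ Ann.\ \textbf{277}, 639--646 (1987)

\bibitem{Wh} Whitney, H.: Differentiable even functions. Duke Math.\ J.\
\textbf{10}, 159--160 (1943)

\end{thebibliography}

\end{document}
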